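\documentclass[12pt,a4paper]{article}
\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathabx}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tP}{\tilde{\Pi}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\seq}{\Rightarrow}
\def\phi{\varphi}

\begin{document}

\title{Universal Proof Theory: Uniform Interpolation by Maehara's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai and Jalali \cite{AJ} proved that a (modal) substructural logic with a terminating semi-analytic sequent calculus has the Uniform Interpolation Property (UIP). We give a short, self-contained proof of their theorem in its full generality. Instead of building the uniform interpolant clause by clause from the rules, we define it as the conjunction or disjunction of all correct formulas in a finite set of candidates. One induction on proofs, in the style of Maehara, shows that the candidates suffice. The same argument treats both quantifiers, both the axioms and the rules, and both single-conclusion and multi-conclusion calculi.\\

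\noindent\textbf{keywords:} Uniform interpolation, Maehara's method, Sequent calculi, Substructural logics, Modal logics
\end{abstract}

\tableofcontents

\section{Introduction}

Universal proof theory asks what can be learned about a logic from the shape of its proof systems alone. A typical theorem of the field says that every calculus of a certain shape forces its logic to have a certain property. Read in one direction, such a theorem establishes the property for many logics at once. Read in the other, it shows that a logic without the property has no calculus of that shape. So far, the most fruitful properties for this purpose have been the interpolation properties.

\subsection*{Two Methods for Interpolation}

Maehara's method \cite{Maehara} proves Craig interpolation. It splits the end-sequent of a cut-free proof into two parts and computes an interpolant by following the proof. The result depends on the proof, and hence on both parts. A uniform interpolant may depend on one part only, and for this Pitts \cite{Pitts} introduced a second method. He defined the uniform interpolants of intuitionistic logic by a recursion that anticipates every possible step of a terminating proof search. This method was carried to modal logics by B\'ilkov\'a \cite{Bil} and to substructural logics by Alizadeh, Derakhshan and Ono \cite{Aliz}. Iemhoff \cite{Iemhoff1,Iemhoff} showed that it works for whole classes of rules, and used this to obtain non-existence results. Both methods are surveyed in \cite{GJK}.

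\subsection*{Semi-analytic Calculi and Uniform Interpolation}

Akbar Tabatabai and Jalali isolated the broad class of \emph{semi-analytic} calculi. In \cite{Craig} they proved Craig interpolation for the extensions of $\mathsf{FL_e}$ and $\mathsf{CFL_e}$ with such a calculus, and in \cite{AJ} they proved UIP when the calculus is also terminating.

The proof in \cite{AJ}, the only one we know of, follows Pitts. It first constructs interpolants for the five forms of axioms. For single-conclusion calculi, it then defines $\exists p$ and $\forall p$ by a mutual recursion with four and six groups of clauses, respectively. For multi-conclusion calculi, it gives another recursion with six groups. In each case, every clause is shown to be sound, and nested inductions show that the clauses together are complete.

\subsection*{Our Contribution}

We show that Maehara's method suffices for this theorem. The proof rests on three observations.

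\begin{itemize}
\item[$(i)$] \emph{The interpolant can be selected instead of constructed.} Suppose a finite set contains an interpolant for each implication $\phi\to\psi$ under consideration. Then the conjunction of the consequences of $\phi$ in that set serves for all of them. So we only need a finite set that is large enough, and superfluous members do no harm. The selected formula is sound by definition.

\item[$(ii)$] \emph{Maehara's step is finitary and symmetric.} If the premises of an inference have interpolants in a finite set $\Theta$, its conclusion has one in a finite set $\Theta^\sharp$ that does not depend on the inference. Moreover, if an interpolant may point in either direction, the two parts of the split play the same role. One lemma therefore handles a main formula in either part.

\item[$(iii)$] \emph{There is only one non-modal rule shape.} In terms of products of sequents, the five forms of axioms and the four forms of rules are cases of one scheme.
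\end{itemize}

The outcome is a single recursive definition, $u(S)=b(S,\Theta_S^\sharp)$, which mentions no particular rule shape, and a single induction on proofs. Termination is needed only to make the definition legitimate. No result of \cite{AJ} or \cite{Craig} is assumed.

The ingredients have precedents. Taking the conjunction of all consequences in a finite set is the folklore route from Craig to uniform interpolation for locally finite logics. With a bound on the nesting of implications or boxes, it also underlies the semantic proofs in \cite{GZsheaf,Visser}. Here the finite set comes from the calculus instead. Maehara's step for semi-analytic rules is carried out in \cite{Craig}, and Lemma \ref{lem:step} is a symmetric version of it that keeps track of finiteness. The recursion along the termination order goes back to \cite{Pitts}. The shapes of the candidate formulas and the three cases of our final induction have counterparts in \cite{AJ}, and signed formulas are a standard device \cite{Smullyan}. What is new, to our knowledge, is the use of selection and symmetry to replace the explicit construction and its verification.

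\section{Preliminaries}

We use the setting of \cite{AJ}, and recall all that is needed. The language is either $\mathcal{L}_p=\{\wedge,\vee,*,\to,\top,\bot,1,0\}$ or $\mathcal{L}_\Box=\mathcal{L}_p\cup\{\Box\}$. We abbreviate $\phi\to 0$ by $\neg\phi$ and $\neg(\neg\phi*\neg\psi)$ by $\phi+\psi$. Multisets are finite. Iterated connectives are taken in some fixed order, and their empty cases are $\bigast\emptyset=1$, $\bigplus\emptyset=0$, $\bigwedge\emptyset=\top$ and $\bigvee\emptyset=\bot$. We write $\V(E)$ for the set of atoms in an expression $E$, and call $E$ \emph{$p$-free} if $p\notin\V(E)$.

\subsection{Logics and Sequent Calculi}

A \emph{logic} is a set of formulas closed under substitution, modus ponens, adjunction (from $\phi$ and $\psi$ infer $\phi\wedge\psi$) and, over $\mathcal{L}_\Box$, necessitation.

A \emph{sequent} $S=(\Gamma\seq\Delta)$ is a pair of multisets of formulas. Its succedent $\Delta$ is denoted by $S^s$, and $S$ is \emph{single-conclusion} if $|S^s|\leq 1$. We put $I(S)=\bigast\Gamma\to\bigplus\Delta$ and $\Box S=(\Box\Gamma\seq\Box\Delta)$. The \emph{product} of two sequents is
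\[
(\Gamma\seq\Delta)\cdot(\Gamma'\seq\Delta')=(\Gamma,\Gamma'\seq\Delta,\Delta').
\]
It is associative and commutative, and its unit is the empty sequent. We call $S$ a \emph{subsequent} of $S\cdot T$, and a \emph{proper} one if $T$ is non-empty.

Rules are written with formulas and with multiset variables $\tG,\tD,\dots$. An \emph{instance} of a rule arises by substituting formulas for its atoms and multisets for its multiset variables. An \emph{axiom} is a rule without premises, and a \emph{calculus} is a finite set of rules. In a \emph{single-conclusion} calculus, only instances made of single-conclusion sequents are allowed, and when we discuss such a calculus, all sequents are understood to be single-conclusion. We say that $G$ is a \emph{calculus for} the logic $L$ if, for all sequents $S$, we have $G\vdash S$ exactly when $I(S)\in L$.

\subsection{Substructural Logics and Calculi}

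The calculus $\mathbf{CFL_e}$ is shown in Figure \ref{fig}, and $\mathbf{FL_e}$ is its restriction to single-conclusion sequents. The formulas $\phi$ such that $(\,\seq\phi)$ is provable form the logics $\mathsf{CFL_e}$ and $\mathsf{FL_e}$, respectively.

\begin{figure}[ht]
\footnotesize
\begin{gather*}
q\seq q\ \ (id)\qquad \seq 1\qquad 0\seq\qquad \tG\seq\top,\tD\qquad \tG,\bot\seq\tD\\[1.5ex]
\frac{\tG\seq\tD}{\tG,1\seq\tD}\,(1w)\qquad
\frac{\tG\seq\tD}{\tG\seq 0,\tD}\,(0w)\\[1.5ex]
\frac{\tG,q_i\seq\tD}{\tG,q_1\wedge q_2\seq\tD}\,(L\wedge)\qquad
\frac{\tG\seq q_1,\tD\quad \tG\seq q_2,\tD}{\tG\seq q_1\wedge q_2,\tD}\,(R\wedge)\\[1.5ex]
\frac{\tG,q_1\seq\tD\quad \tG,q_2\seq\tD}{\tG,q_1\vee q_2\seq\tD}\,(L\vee)\qquad
\frac{\tG\seq q_i,\tD}{\tG\seq q_1\vee q_2,\tD}\,(R\vee)\\[1.5ex]
\frac{\tG,q_1,q_2\seq\tD}{\tG,q_1*q_2\seq\tD}\,(L*)\qquad
\frac{\tG\seq q_1,\tD\quad \tS\seq q_2,\tL}{\tG,\tS\seq q_1*q_2,\tD,\tL}\,(R*)\\[1.5ex]
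\frac{\tG\seq q_1,\tD\quad \tS,q_2\seq\tL}{\tG,\tS,q_1\to q_2\seq\tD,\tL}\,(L\!\to)\qquad
\frac{\tG,q_1\seq q_2,\tD}{\tG\seq q_1\to q_2,\tD}\,(R\!\to)
\end{gather*}
\caption{The calculus $\mathbf{CFL_e}$, where $i\in\{1,2\}$.}\label{fig}
\end{figure}

The rules for $\to$ and $0$ let us move a formula to the other side of a sequent by negating it. In $\mathbf{FL_e}$, a move to the right requires an empty succedent. It follows that $\mathbf{CFL_e}$ derives the rules
\[
\frac{\tG,q_1\seq\tD\quad\tS,q_2\seq\tL}{\tG,\tS,q_1+q_2\seq\tD,\tL}\,(L+)\qquad
\frac{\tG\seq q_1,q_2,\tD}{\tG\seq q_1+q_2,\tD}\,(R+).
\]
We count $(1w)$, $\seq 1$, $0\seq$ and $(0w)$ as the empty cases of the iterated rules $(L*)$, $(R*)$, $(L+)$ and $(R+)$, respectively. Likewise, the axioms for $\top$ and $\bot$ are the empty cases of $(R\wedge)$ and $(L\vee)$.

The following routine fact also appears in \cite{Craig,AJ}.

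\begin{lem}\label{lem:adm}
Let $G$ be a single-conclusion calculus for $L\supseteq\mathsf{FL_e}$, or a multi-conclusion calculus for $L\supseteq\mathsf{CFL_e}$. Let $B$ be $\mathbf{FL_e}$ or $\mathbf{CFL_e}$, accordingly. Then the sequents provable in $G$ are closed under the axioms and rules of $B$.
\end{lem}

\begin{proof}
Take an instance of a rule of $B$ with conclusion $S$ and premises $S_i$, of which there are at most two. In $B$ we can prove $S_i\cdot(I(S_i)\seq\,)$ by $(R*)$, $(L+)$ and $(L\!\to)$. Apply the rule to these sequents, with the formulas $I(S_i)$ as extra context. For $(R\wedge)$ and $(L\vee)$, first use $(L\wedge)$ to turn both extra formulas into $I(S_1)\wedge I(S_2)$. By $(L*)$, $(R+)$ and $(R\!\to)$, the calculus $B$ then proves one of
\[
I(S),\quad I(S_1)\to I(S),\quad I(S_1)\to(I(S_2)\to I(S)),\quad I(S_1)\wedge I(S_2)\to I(S).
\]
This formula is a substitution instance of a theorem of the base logic, so it lies in $L$. If $G$ proves the premises, then each $I(S_i)$ is in $L$. Adjunction and modus ponens give $I(S)\in L$, and hence $G\vdash S$.
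\end{proof}

\section{Semi-analytic Calculi and Termination}

The definitions in this section are those of \cite{AJ}. Symbols such as $\bar\mu$ stand for multisets of formulas, and differently named multiset variables are distinct.

\begin{dfn}\label{dfn:axiom}
The \emph{focused axioms} are the axioms of the forms
\[
\mu\seq\mu\qquad\quad \seq\bar\nu\qquad\quad \bar\rho\seq\qquad\quad \tG,\bar\mu\seq\tD\qquad\quad \tG\seq\bar\mu,\tD
\]
in which all displayed formulas have the same set of atoms. In the single-conclusion case, $|\bar\nu|\leq1$ and the last form is replaced by $\tG\seq\bar\mu$ with $|\bar\mu|\leq 1$.
\end{dfn}

\begin{dfn}\label{dfn:rule}
In the rules below, the indices range over $1\leq i\leq n$, $1\leq r\leq k_i$, $1\leq j\leq m$ and $1\leq s\leq l_j$, and any of these ranges may be empty. We require that every atom in the premises occurs in the \emph{main formula} $\mu$. The \emph{single-conclusion semi-analytic rules} are
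\[
\frac{\{\tP_j,\bar\nu_{js}\seq\bar\rho_{js}\}_{j,s}\qquad\{\tG_i,\bar\mu_{ir}\seq\tD_i\}_{i,r}}
{\tP_1,\dots,\tP_m,\tG_1,\dots,\tG_n,\mu\seq\tD_1,\dots,\tD_n}
\qquad
\frac{\{\tG_i,\bar\mu_{ir}\seq\bar\nu_{ir}\}_{i,r}}{\tG_1,\dots,\tG_n\seq\mu}
\]
with $|\bar\rho_{js}|\leq1$ and $|\bar\nu_{ir}|\leq 1$. The \emph{multi-conclusion semi-analytic rules} are
\[
\frac{\{\tG_i,\bar\mu_{ir}\seq\bar\nu_{ir},\tD_i\}_{i,r}}{\tG_1,\dots,\tG_n,\mu\seq\tD_1,\dots,\tD_n}
\qquad
\frac{\{\tG_i,\bar\mu_{ir}\seq\bar\nu_{ir},\tD_i\}_{i,r}}{\tG_1,\dots,\tG_n\seq\mu,\tD_1,\dots,\tD_n}.
\]
A single-conclusion or multi-conclusion calculus is \emph{semi-analytic} if it consists of focused axioms and semi-analytic rules of the corresponding kind. Over $\mathcal{L}_\Box$, it may in addition contain the first, or both, of the \emph{modal rules}
\[
\frac{\tG\seq q}{\Box\tG\seq\Box q}\,(K)\qquad\qquad\frac{\tG,q\seq}{\Box\tG,\Box q\seq}\,(D).
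\]
\end{dfn}

\begin{dfn}\label{dfn:term}
Given a calculus $G$, we call $S'$ a \emph{predecessor} of $S$ if
\begin{itemize}
\item $S'$ is a premise of an instance of a rule of $G$ with conclusion $S$, or
\item $S'$ is a proper subsequent of $S$, or
\item $S'$ is non-empty and $S=\Box S'$.
\end{itemize}
The calculus is \emph{terminating} if there is a well-founded order on sequents in which every predecessor of a sequent is strictly below it.
\end{dfn}

\begin{lem}\label{lem:pred}
In a semi-analytic calculus, each sequent $S$ has finitely many predecessors, and all their atoms occur in $S$.
\end{lem}

\begin{proof}
Only the premises of rules need comment, and there are finitely many rules. For a modal rule, the premise is $S$ with its outer boxes removed. In a semi-analytic rule, every multiset variable and every atom occurs in the conclusion. So in an instance with conclusion $S$, the multiset variables receive submultisets of the two sides of $S$, and the atoms receive subformulas of formulas in $S$. Both claims follow.
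\end{proof}

\section{Main Theorem and Its Applications}

\begin{dfn}
A logic $L$ has the \emph{uniform interpolation property} if for each formula $\phi$ and atom $p$ there are formulas $\exists p\phi$ and $\forall p\phi$, with atoms in $\V(\phi)\setminus\{p\}$, such that:
\begin{itemize}
\item[$(i)$] $\phi\to\exists p\phi\in L$ and $\forall p\phi\to\phi\in L$;
\item[$(ii)$] if $\psi$ is $p$-free and $\phi\to\psi\in L$, then $\exists p\phi\to\psi\in L$;
\item[$(iii)$] if $\psi$ is $p$-free and $\psi\to\phi\in L$, then $\psi\to\forall p\phi\in L$.
\end{itemize}
\end{dfn}

\begin{thm}[Main Theorem, \cite{AJ}]\label{thm:main}
Let $L$ be a logic over $\mathcal{L}_p$ or $\mathcal{L}_\Box$. Suppose that either
\begin{itemize}
\item $L\supseteq\mathsf{FL_e}$ and $L$ has a terminating single-conclusion semi-analytic calculus, or
\item $L\supseteq\mathsf{CFL_e}$ and $L$ has a terminating multi-conclusion semi-analytic calculus.
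\end{itemize}
Then $L$ has the uniform interpolation property.
\end{thm}

The applications drawn in \cite{AJ} use only this statement. They include UIP for $\mathsf{FL_e}$ and $\mathsf{CFL_e}$, for their versions with weakening, and for several modal extensions of these logics. In the opposite direction, $\mathsf{K4}$ and $\mathsf{S4}$ fail to have UIP \cite{Bil,GZ}, so neither has a terminating semi-analytic calculus.

\section{Proof of the Main Theorem}\label{sec:proof}

We first bring the non-modal rules into one shape. We then show how to select an interpolant from a finite set, and how to pass through one inference. The theorem follows by iterating these two operations.

\begin{convention}
Fix $L$ and a calculus $G$ for $L$ as in either case of Theorem \ref{thm:main}, and fix an atom $p$. We write $\vdash S$ for $G\vdash S$. If $G$ is single-conclusion, $\vdash S\cdot T$ thus implies that $S\cdot T$ is single-conclusion. By Lemma \ref{lem:adm}, we may use the rules of the base calculus freely.
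\end{convention}

\subsection{The Shape of the Rules}

\begin{lem}\label{lem:shape}
Every instance of a non-modal rule or axiom of $G$ has the form
\begin{equation}\label{eq:shape}
\frac{\{C_i\cdot A_{ir}\mid 1\leq i\leq n,\ 1\leq r\leq k_i\}}{M\cdot C_1\cdots C_n}\tag{$\star$}
\end{equation}
for sequents $M$, $C_i$ and $A_{ir}$ with the following properties.
\begin{itemize}
\item[$(a)$] If some formula of $M$ is $p$-free, then $M$ and all $A_{ir}$ are $p$-free.
\item[$(b)$] Replacing each $C_i$ by a sequent with at most as many succedent formulas gives an instance of the same rule.
\item[$(c)$] The number of formulas in $M$, plus $n$, is at most a constant $N$ that depends only on $G$.
\end{itemize}
\end{lem}

\begin{proof}
Each non-modal rule has finitely many \emph{contexts}, of the form $(\tG\seq\tD)$, $(\tG\seq\,)$ or $(\tP\seq\,)$. They share no variables, and each premise contains exactly one of them. Let the $C_i$ be their values. Let $M$ and the $A_{ir}$ be what remains of the conclusion and of the premises. For an axiom we have either $n=0$, or $n=1$ and $k_1=0$.

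By Definitions \ref{dfn:axiom} and \ref{dfn:rule}, all formulas of $M$ have the same atoms and $\V(A_{ir})\subseteq\V(M)$, since these conditions survive substitution. This gives $(a)$. For $(b)$, change the values of the multiset variables. If a context has no succedent variable, then its old value, and hence its new one, has an empty succedent. Also, a single-conclusion instance stays single-conclusion. Finally, $(c)$ holds because $G$ is finite.
\end{proof}

\begin{exam}
An instance of $(R\wedge)$ has one context shared by two premises. An instance of $(L\!\to)$ has two contexts with one premise each, where $M=(\phi\to\psi\seq\,)$, $A_{11}=(\,\seq\phi)$ and $A_{21}=(\psi\seq\,)$.
\end{exam}

\subsection{Selecting an Interpolant}

A \emph{signed formula} is a sequent of the form $\theta^-=(\theta\seq\,)$ or $\theta^+=(\,\seq\theta)$. If $x$ is one of these two, $\bar x$ denotes the other.

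\begin{dfn}
A formula $\theta$ is an \emph{interpolant for $S$ and $T$} if, for some $x\in\{\theta^-,\theta^+\}$, we have $\vdash S\cdot\bar x$ and $\vdash x\cdot T$.
\end{dfn}

This notion is symmetric in $S$ and $T$. It contains no condition on atoms, as we will control the atoms through the set of candidates.

For a finite set $\Theta$ of formulas, let $\Theta^\neg=\Theta\cup\{\neg\theta\mid\theta\in\Theta\}$. The \emph{best choice} for a sequent $S$ from $\Theta$ is the signed formula
\[
b(S,\Theta)=
\begin{cases}
\big(\bigwedge\{\theta\in\Theta^\neg \;:\; {\vdash S\cdot\theta^+}\}\big)^- & \text{if } S^s=\emptyset,\\[1ex]
\big(\bigvee\{\theta\in\Theta^\neg \;:\; {\vdash S\cdot\theta^-}\}\big)^+ & \text{if } S^s\neq\emptyset.
\end{cases}
\]
It never has more succedent formulas than $S$. So by Lemma \ref{lem:shape}$(b)$, it can take the place of $S$ inside a context.

\begin{lem}\label{lem:select}
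Let $x=b(S,\Theta)$. Then:
\begin{itemize}
\item[$(i)$] $\vdash S\cdot\bar x$;
\item[$(ii)$] if $\Theta$ contains an interpolant for $S$ and $T$, then $\vdash x\cdot T$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $S^s=\emptyset$. Then $(i)$ follows by $(R\wedge)$. For $(ii)$, let $\theta\in\Theta$ be the interpolant. If $\vdash S\cdot\theta^+$ and $\vdash\theta^-\cdot T$, then $\theta$ is one of the conjuncts, and $(L\wedge)$ gives $\vdash x\cdot T$. Otherwise $\vdash S\cdot\theta^-$ and $\vdash\theta^+\cdot T$. Moving $\theta$ across, we get $\vdash S\cdot(\neg\theta)^+$ and $\vdash(\neg\theta)^-\cdot T$, and we argue in the same way with $\neg\theta$.

For $S^s\neq\emptyset$, exchange the signs and use $(L\vee)$ and $(R\vee)$. Here $\theta$ has to be moved only if $\vdash S\cdot\theta^+$. That sequent has at least two succedent formulas, so $G$ is then multi-conclusion and the move is allowed.
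\end{proof}

\subsection{Maehara's Step}

Let $\Theta^\circ$ be the set of all conjunctions and disjunctions of subsets of $\Theta^\neg$. It contains $\Theta$ and the formula of every $b(S,\Theta)$. Let $\Theta^\sharp$ consist of the formulas
\[
\bigast\Gamma,\qquad\qquad \bigast\Gamma\to\bigplus\Delta,\qquad\qquad \Box\theta\quad(\text{only over }\mathcal{L}_\Box),
\]
where $\Gamma$ and $\Delta$ are multisets of at most $N$ elements of $\Theta^\circ$, and $\theta\in\Theta^\circ$. The set $\Theta^\sharp$ is finite, and all its atoms occur in $\Theta$.

If $S\cdot T$ is the conclusion of \eqref{eq:shape}, we can record which occurrences of formulas belong to $S$ and which to $T$ by writing
\begin{equation}\label{eq:split}
M=S_0\cdot T_0,\quad\ C_i=S_i\cdot T_i,\quad\ S=S_0\cdot S_1\cdots S_n,\quad\ T=T_0\cdot T_1\cdots T_n.\tag{$\star\star$}
\end{equation}

\begin{lem}\label{lem:step}
Let $\Theta$ be a finite set of formulas.
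\begin{itemize}
\item[$(i)$] Consider an instance \eqref{eq:shape} split as in \eqref{eq:split}. Suppose $\Theta$ contains the formulas of $S_0$ and, for each premise, an interpolant for $S_i$ and $T_i\cdot A_{ir}$. Then $\Theta^\sharp$ contains an interpolant for $S$ and $T$.
\item[$(ii)$] Consider an instance of a modal rule of $G$ with premise $S\cdot T$. If $\Theta$ contains an interpolant for $S$ and $T$, then $\Theta^\sharp$ contains one for $\Box S$ and $\Box T$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ For $1\leq i\leq n$, put $x_i=b(S_i,\Theta)$. By Lemma \ref{lem:select}, we have $\vdash S_i\cdot\bar x_i$, and $\vdash x_i\cdot T_i\cdot A_{ir}$ for all $r$. Applying the rule with the contexts $x_i\cdot T_i$ gives
\[
\vdash X\cdot T,\qquad\text{where } X=S_0\cdot x_1\cdots x_n.
\]
Write $X=(\Gamma\seq\Delta)$. It consists of at most $N$ formulas, all from $\Theta^\circ$.

It remains to pack $X$ into one formula. Each signed formula $y$ of $X$ comes with a piece $S_y$ of $S$ such that $\vdash S_y\cdot\bar y$. For $y=x_i$ this piece is $S_i$, and for $y$ in $S_0$ it is $y$ itself, by $(id)$. Let $S_\Gamma$ and $S_\Delta$ be the products of the pieces belonging to $\Gamma$ and to $\Delta$. Then $S=S_\Gamma\cdot S_\Delta$, and $(R*)$ and $(L+)$ give
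\[
\vdash S_\Gamma\cdot\big(\bigast\Gamma\big)^+\qquad\text{and}\qquad\vdash S_\Delta\cdot\big(\bigplus\Delta\big)^-.
\]
If $\Delta=\emptyset$, then $S=S_\Gamma$, and $(L*)$ turns $X\cdot T$ into $(\bigast\Gamma)^-\cdot T$. So $\bigast\Gamma$ is an interpolant. If $\Delta\neq\emptyset$, put $\theta=\bigast\Gamma\to\bigplus\Delta$. Then $(L\!\to)$ gives $\vdash S\cdot\theta^-$, while $(L*)$, $(R+)$ and $(R\!\to)$ turn $X\cdot T$ into $\theta^+\cdot T$. So $\theta$ is an interpolant.

These steps are also legitimate when $G$ is single-conclusion. In that case the pieces belonging to $\Gamma$ have empty succedents. Moreover, if $\Delta\neq\emptyset$, then $\vdash X\cdot T$ forces $|\Delta|=1$ and $T^s=\emptyset$, so the rules for $+$ are not used.

$(ii)$ The premise has at most one succedent formula, so by symmetry we may assume $S^s=\emptyset$. Lemma \ref{lem:select} gives $\theta\in\Theta^\circ$ with $\vdash S\cdot\theta^+$ and $\vdash\theta^-\cdot T$. Apply $(K)$, which belongs to $G$ whenever $(D)$ does, to the first sequent. Apply the given modal rule to the second. We obtain $\vdash\Box S\cdot(\Box\theta)^+$ and $\vdash(\Box\theta)^-\cdot\Box T$.
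\end{proof}

\subsection{Uniform Interpolants}

By recursion on the termination order, we assign to each sequent $S$ the signed formula
\[
u(S)=b(S,\Theta_S^\sharp),
\]
where $\Theta_S$ consists of the $p$-free formulas of $S$ and the formulas of the $u(S')$, for all predecessors $S'$ of $S$. By Lemma \ref{lem:pred}, the set $\Theta_S$ is finite and, inductively, $\V(u(S))\subseteq\V(S)\setminus\{p\}$. By Lemma \ref{lem:select}$(i)$, we have $\vdash S\cdot\overline{u(S)}$. Only one property remains to be proved.

\begin{thm}\label{thm:seq}
If $T$ is $p$-free and $\vdash S\cdot T$, then $\vdash u(S)\cdot T$.
\end{thm}

\begin{proof}
We use induction on the depth of the proof of $S\cdot T$, for all $S$ and $T$ at once. Consider the last inference, which may be an axiom. The induction hypothesis has the following consequence.
\begin{itemize}
\item[$(\dagger)$] If $S'\cdot T'$ is a premise of this inference, $S'$ is a predecessor of $S$ and $T'$ is $p$-free, then $\Theta_S$ contains an interpolant for $S'$ and $T'$, namely the formula of $u(S')$.
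\end{itemize}
By Lemma \ref{lem:select}$(ii)$, we are done whenever $\Theta_S^\sharp$ contains an interpolant for $S$ and $T$. If $S$ is empty, $1=\bigast\emptyset$ is one. So let $S$ be non-empty.

If the inference is modal, then $S=\Box S'$ and $T=\Box T'$, where $S'\cdot T'$ is the premise. Here $S'$ is a predecessor of $S$, so $(\dagger)$ and Lemma \ref{lem:step}$(ii)$ apply.

Otherwise, write the inference as in \eqref{eq:shape} and \eqref{eq:split}. Its premises are the sequents $S_i\cdot T_i\cdot A_{ir}$. If $T_0$ is non-empty, then $S_0$ and all $A_{ir}$ are $p$-free, by Lemma \ref{lem:shape}$(a)$. There are three cases.

\medskip\noindent$\bullet$ \emph{$T_0$ is empty.} Replacing each context $C_i$ by $S_i$ gives an instance with conclusion $S$. Its premises $S_i\cdot A_{ir}$ are therefore predecessors of $S$. By $(\dagger)$, the set $\Theta_S$ contains an interpolant for $S_i\cdot A_{ir}$ and $T_i$, for all $i$ and $r$. Apply Lemma \ref{lem:step}$(i)$ with the roles of $S$ and $T$ exchanged.

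\medskip\noindent$\bullet$ \emph{$T_0$ is non-empty and $S_1,\dots,S_n$ are proper subsequents of $S$.} Then they are predecessors of $S$. By $(\dagger)$, the set $\Theta_S$ contains an interpolant for $S_i$ and $T_i\cdot A_{ir}$, for all $i$ and $r$. It also contains the formulas of $S_0$, since they are $p$-free. Apply Lemma \ref{lem:step}$(i)$.

\medskip\noindent$\bullet$ \emph{$T_0$ is non-empty and $S_e=S$ for some $e\geq1$.} Then all other $S_i$, including $S_0$, are empty. The induction hypothesis gives $\vdash u(S)\cdot T_e\cdot A_{er}$ for all $r$. Apply the same rule with $u(S)\cdot T_e$ in place of $C_e$, keeping the other contexts and their premises. The conclusion is $u(S)\cdot T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the definition of $b$, we have $u(\phi^-)=\theta^-$ and $u(\phi^+)=\eta^+$ for some formulas $\theta$ and $\eta$. Their atoms lie in $\V(\phi)\setminus\{p\}$, and we have $\vdash\phi\seq\theta$ and $\vdash\eta\seq\phi$. Let $\psi$ be $p$-free. By Theorem \ref{thm:seq} with $T=\psi^+$, if $\vdash\phi\seq\psi$ then $\vdash\theta\seq\psi$. With $T=\psi^-$, if $\vdash\psi\seq\phi$ then $\vdash\psi\seq\eta$. As $G$ is a calculus for $L$, we can take $\exists p\phi=\theta$ and $\forall p\phi=\eta$.
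\end{proof}

\begin{rem}
We also recover the sequent form of uniform interpolation proved in \cite{AJ}. If $u(S)=\theta^-$, take $\exists pS=\theta$ and $\forall pS=\neg\theta$. If $u(S)=\theta^+$, take $\forall pS=\theta$ and, in the multi-conclusion case, $\exists pS=\neg\theta$.
\end{rem}

\begin{rem}
Although $b$ refers to provability, the construction is effective. Backward proof search in $G$ is finitely branching by Lemma \ref{lem:pred}, and it has no infinite branch by termination. So provability is decidable and $u(S)$ is computable.
\end{rem}

\section{Conclusion and Future Work}

For semi-analytic calculi, uniform interpolation needs little beyond the usual proof of Craig interpolation. Each step of Maehara's method has finitely many possible outcomes, and termination ensures that finitely many candidates suffice for a given sequent. The best choice among them is the uniform interpolant.

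The price of this simplicity is size: our formulas have many redundant conjuncts and disjuncts, and the explicit clauses of \cite{AJ} are better suited to computation. On the other hand, the modal rules enter our induction only through Lemma \ref{lem:step}$(ii)$ and the third kind of predecessor. This may help with the question, raised in \cite{AJ}, of finding a general form of modal rules that guarantees UIP.

\begin{thebibliography}{99}

\bibitem{Craig}
A.~Akbar Tabatabai and R.~Jalali.
Universal proof theory: Semi-analytic rules and Craig interpolation.
\emph{Annals of Pure and Applied Logic}, 176(1):103509, 2025.

\bibitem{AJ}
A.~Akbar Tabatabai and R.~Jalali.
Universal proof theory: Semi-analytic rules and uniform interpolation.
\emph{Annals of Pure and Applied Logic}, 178(1):103814, 2027 (published online July 2026). arXiv:1808.06258.

\bibitem{Aliz}
M.~Alizadeh, F.~Derakhshan, and H.~Ono.
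Uniform interpolation in substructural logics.
\emph{The Review of Symbolic Logic}, 7(3):455--483, 2014.

\bibitem{Bil}
M.~B\'ilkov\'a.
Uniform interpolation and propositional quantifiers in modal logics.
\emph{Studia Logica}, 85(1):1--31, 2007.

\bibitem{GZsheaf}
S.~Ghilardi and M.~Zawadowski.
A sheaf representation and duality for finitely presented Heyting algebras.
\emph{The Journal of Symbolic Logic}, 60(3):911--939, 1995.

\bibitem{GZ}
S.~Ghilardi and M.~Zawadowski.
Undefinability of propositional quantifiers in the modal system S4.
\emph{Studia Logica}, 55(2):259--271, 1995.

\bibitem{GJK}
I.~van der Giessen, R.~Jalali, and R.~Kuznets.
Interpolation in proof theory.
arXiv:2602.16318, 2026.

\bibitem{Iemhoff1}
R.~Iemhoff.
Uniform interpolation and sequent calculi in modal logic.
\emph{Archive for Mathematical Logic}, 58(1):155--181, 2019.

\bibitem{Iemhoff}
R.~Iemhoff.
Uniform interpolation and the existence of sequent calculi.
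\emph{Annals of Pure and Applied Logic}, 170(11):102711, 2019.

\bibitem{Maehara}
S.~Maehara.
On the interpolation theorem of Craig (in Japanese).
\emph{S\=ugaku}, 12:235--237, 1961.

\bibitem{Pitts}
A.~M. Pitts.
On an interpretation of second order quantification in first order intuitionistic propositional logic.
\emph{The Journal of Symbolic Logic}, 57(1):33--52, 1992.

\bibitem{Smullyan}
R.~M. Smullyan.
\emph{First-Order Logic}.
Springer, 1968.

\bibitem{Visser}
A.~Visser.
Uniform interpolation and layered bisimulation.
In \emph{G\"odel '96}, Lecture Notes in Logic 6, pages 139--164. Springer, 1996.

\end{thebibliography}

\end{document}
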